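# On Full Abstraction for Effect Handlers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semantics is fully abstract if it identifies exactly those programs that no context can distinguish. Kura recently described the categorical models of deep effect handlers, with free monads and continuation-passing style (CPS) as the main examples. We determine which of these models are fully abstract. Contextual equivalence is the only consistent equational theory that satisfies a uniqueness rule for handlers, the ω-rule for numerals, and one further equation. It follows that the CPS transformation of effect handlers into System F is fully abstract. It also follows that free monads on a non-degenerate Grothendieck topos are fully abstract exactly when the topos refutes the weak limited principle of omniscience. The usual model on sets fails, and its theory is $\Pi^1_2$-complete. For handlers with equational axioms, we construct a model that is fully abstract whenever the finitely generated free algebras are residually finite.

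## 1 Introduction

A completeness theorem compares a class of models with a chosen set of equations. Full abstraction compares a model with the behaviour of programs: two terms should have the same denotation exactly when they are interchangeable in every context. For a program transformation, it means that the target language can observe exactly as much as the source language.

For algebraic effects and handlers [23], completeness was established by Kura [15]. His models include the two standard accounts of handlers, free monads [3, 14] and the CPS transformation into System F [12, 14]. His equations are those needed to run programs. This leaves open which equations hold between handler programs in all contexts, and whether either standard account captures them.

In both accounts, the semantic world has more observers than the language. The category of sets contains discontinuous functionals. System F defines tests that no handler program defines (Remark 5.7), so its contexts cannot be translated back exactly.

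In this paper, we characterize the fully abstract models. Apart from distinguishing the two Booleans, a model has to satisfy three conditions.

1. A term that satisfies the recursion equations of a handler equals that handler.
2. Two terms that agree on all numerals are equal.
3. A specific program $\mathsf{jump}$, which looks for a discontinuity of its argument, always returns false.

These conditions are necessary and sufficient. None of them asks for definability at higher types, so they are easy to check in examples.

The proof constructs, at each type $A$, a single program
$$p:\mathsf{Bool}^{\mathsf{Nat}}\times A\to A$$
whose first argument is a supply of fuel. With finite fuel, $p$ factors through a finite type, and a context can observe its result completely. With infinite fuel, $p$ is the identity. The three conditions allow us to pass from finite to infinite fuel by equational reasoning.

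Our contributions are the following.

- We characterize the fully abstract models of Kura's calculus with sums, and obtain a complete axiomatization of contextual equivalence (Theorem 4.2, Corollary 4.3). Operations may have arbitrary higher-order, effectful types.
- We prove that the CPS transformation into System F is fully abstract (Theorem 5.6).
- We determine when free monads on a Grothendieck topos are fully abstract (Theorem 5.2), and find the exact complexity of the model on sets (Theorem 5.8).
- We give a fully abstract model for handlers with equational axioms, for a class of effect theories that includes finite state, nondeterminism and probabilistic choice (Theorem 6.1, Corollary 6.2).

Section 2 fixes categorical notation and Section 3 recalls the calculus. Section 4 proves the characterization, and Section 5 applies it to free monads and CPS. Section 6 treats effect theories. Sections 7 and 8 discuss related and future work. Two proofs are deferred to the appendix.

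## 2 Preliminaries

*Free monads and folds.* Let $\mathbb C$ be a cartesian closed category with binary coproducts. We describe morphisms in its internal λ-calculus, so variables range over generalized elements. A *point* of $X$ is a morphism $1\to X$. A *signature* $S$ is a finite family of symbols $\mathsf{op}:A_{\mathsf{op}}\twoheadrightarrow B_{\mathsf{op}}$, where $A_{\mathsf{op}}$ and $B_{\mathsf{op}}$ are objects.

**Definition 2.1.** The category $\mathbb C$ is *inductive* if, for all $X$ and $S$, the functor
$$Y\mapsto X+\sum_{\mathsf{op}\in S}A_{\mathsf{op}}\times Y^{B_{\mathsf{op}}}$$
has an initial algebra $T_SX$.

We write $\mathsf{ret}\,x$ and $\mathsf{op}(a,k)$ for the constructors. Given $g:X\to Y$ and maps $h_{\mathsf{op}}:A_{\mathsf{op}}\times Y^{B_{\mathsf{op}}}\to Y$, we write $\mathsf{fold}(g,h):T_SX\to Y$ for the unique homomorphism.

We use three standard facts. Folds exist and are unique in the presence of parameters, by cartesian closure. Maps out of $T_SX$ can be defined and compared by cases on the outermost constructor, by Lambek's lemma. Finally, call an object *finite* if it is isomorphic to some $\mathbf k=1+\dots+1$ with $k\ge1$ summands. Finite objects are closed under products, coproducts and exponentials.

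*Streams.* Put $\mathsf{Bool}=1+1$, $\mathsf{Nat}=T_{\{\mathsf{tick}:1\twoheadrightarrow1\}}1$ and $\mathsf{Str}=\mathsf{Bool}^{\mathsf{Nat}}$. Then $\mathsf{Nat}$ is a natural numbers object. For $E:\mathsf{Bool}^{\mathsf{Str}}$, we define the following terms of Gödel's System T.
$$\underline n=\lambda i.\,[i<n],\qquad \infty=\lambda i.\,\mathsf{true},$$
$$\delta E=\lambda i.\bigwedge_{k\le i}\neg E(\underline{k+1}),\qquad \mathsf{jump}(E)=\neg E(\underline0)\wedge E(\delta E),$$
$$\mathsf{all}_E(\alpha)=E\Big(\lambda i.\bigwedge_{k\le i}\alpha(k)\Big).$$
The next lemma is a variant of arguments of Kreisel, Grilliot and Escardó [7, 8, 11].

**Lemma 2.2.** The following hold in intuitionistic higher-type arithmetic with function extensionality.

1. $\mathsf{jump}(E)$ is true iff $E(\infty)$ is true and every $E(\underline n)$ is false.
2. If $\mathsf{jump}(E)$ is true, then $\mathsf{all}_E(\alpha)$ is true iff $\alpha=\infty$.

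Hence some $E$ makes $\mathsf{jump}(E)$ true iff some function decides the predicate $\alpha=\infty$.

*Proof.* (1) Suppose $\mathsf{jump}(E)$ is true. Then $E(\underline0)$ is false. If $E(\underline0),\dots,E(\underline n)$ are false and $E(\underline{n+1})$ is true, then $\delta E=\underline n$, which contradicts the truth of $E(\delta E)$. So every $E(\underline n)$ is false, $\delta E=\infty$, and $E(\infty)$ is true. The converse is immediate.

(2) If $\alpha=\infty$, then $\mathsf{all}_E(\alpha)=E(\infty)$. If $\alpha$ is first false at $n$, then $\mathsf{all}_E(\alpha)=E(\underline n)$ is false. So the truth of $\mathsf{all}_E(\alpha)$ gives the truth of every $\alpha(n)$ by induction. ∎

## 3 An Effect Handler Calculus

We use the calculus $\lambda^+_{\mathrm{eff}}$ of [15], which has sums and no base types.

### 3.1 Types and Terms

$$\begin{aligned}
A,B&::=A\to C\mid \textstyle\prod_{i=1}^nA_i\mid A+B\qquad\qquad C::=A!\Sigma\\
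V,W&::=x\mid\lambda x.M\mid\langle V_1,\dots,V_n\rangle\mid\pi_iV\mid\iota_iV\\
M,N&::=V\,W\mid\mathsf{return}\,V\mid\mathsf{let}\ x=M\ \mathsf{in}\ N\mid\mathsf{op}(V)\\
&\qquad\mid\mathsf{case}\ V\ \mathsf{of}\ \{\iota_ix\mapsto M_i\}_{i=1,2}\mid\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N
\end{aligned}$$

A signature $\Sigma$ is a finite set of operations $\mathsf{op}:A_{\mathsf{op}}\twoheadrightarrow B_{\mathsf{op}}$ between value types. The empty product is $\mathsf{unit}$. Typing is that of fine-grain call-by-value, and both parts of a let-expression have the same signature. If $\mathsf{op}\in\Sigma$ and $V:A_{\mathsf{op}}$, then $\mathsf{op}(V):B_{\mathsf{op}}!\Sigma$.

A handler $\Gamma\vdash H:\Sigma\Rightarrow C$ has one clause $\mathsf{op}(x,k)\mapsto M_{\mathsf{op}}$ for each operation, where
$$\Gamma,\ x:A_{\mathsf{op}},\ k:B_{\mathsf{op}}\to C\vdash M_{\mathsf{op}}:C.$$
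If also $\Gamma\vdash M:A!\Sigma$ and $\Gamma,x:A\vdash N:C$, then the handle-with expression has type $C$. Terms are always taken together with their typing derivations.

A computation is *pure* if its signature is empty. We abbreviate
$$UC=\mathsf{unit}\to C,\qquad B^A=A\to B!\emptyset,\qquad \mathsf{Nat}=U(\mathsf{unit}!\{\mathsf{tick}:\mathsf{unit}\twoheadrightarrow\mathsf{unit}\}).$$
The numeral $\bar n$ performs $n$ ticks and returns. For pure $P$ and $Q$, the term
$$\mathsf{handle}\ n\langle\rangle\ \mathsf{with}\ \{\mathsf{tick}(\_,k)\mapsto\mathsf{let}\ y=k\langle\rangle\ \mathsf{in}\ Q\}\ \mathsf{to}\ \_.\,P$$
iterates $y\mapsto Q$ on $P$. Thus every term of System T, and in particular $\mathsf{jump}$, can be read as a pure computation. We leave the sequencing of pure computations implicit.

### 3.2 Equational Theory

The *basic equations* are the β- and η-laws for functions, products and sums, the monad laws, and
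$$\begin{aligned}
\mathsf{handle}\ \mathsf{return}\,V\ \mathsf{with}\ H\ \mathsf{to}\ x.N&=N[V/x],\\
\mathsf{handle}\ (\mathsf{let}\ y=L\ \mathsf{in}\ M)\ \mathsf{with}\ H\ \mathsf{to}\ x.N&=\mathsf{handle}\ L\ \mathsf{with}\ H\ \mathsf{to}\ y.\,(\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N),\\
\mathsf{handle}\ \mathsf{op}(V)\ \mathsf{with}\ H\ \mathsf{to}\ y.N&=M_{\mathsf{op}}[V/x,\lambda y.N/k].
\end{aligned}$$
A *theory* is a congruence $\approx$ on typed terms that contains the basic equations and is closed under weakening and substitution of values.

### 3.3 Operational Semantics

We use the reduction of [15], with β-reduction for case and with $\pi_i\langle V_1,\dots,V_n\rangle$ contracted wherever it occurs. Evaluation takes place in the first argument of let and handle-with. When the handled term is $\mathcal L[\mathsf{op}(V)]$, where the evaluation context $\mathcal L$ contains only lets, the expression reduces to
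$$M_{\mathsf{op}}[V/x,\ (\lambda y.\,\mathsf{handle}\ \mathcal L[\mathsf{return}\,y]\ \mathsf{with}\ H\ \mathsf{to}\ x.N)/k].$$
Reduction is deterministic, and each step follows from the basic equations [15, Section 3.3]. Termination is standard [14], and Appendix A proves it for this calculus.

**Lemma 3.1.** Every closed pure computation reduces to a term $\mathsf{return}\,V$.

A *program* is a closed computation of type $\mathsf{Bool}!\emptyset$. Computations $\Gamma\vdash M,N:C$ are *contextually equivalent*, written $M\simeq N$, if $\mathcal K[M]$ and $\mathcal K[N]$ return the same Boolean for every program context $\mathcal K$ with a hole of that typing.

For $\Gamma=x_1:A_1,\dots,x_n:A_n$, the *closure* of $M$ is the closed value $\ulcorner M\urcorner=\lambda w.M[\pi_iw/x_i]_i$. A *test* on $A$ is a term $z:A\vdash K:\mathsf{Bool}!\emptyset$. Then $M\simeq N$ iff all tests give the same result on $\ulcorner M\urcorner$ and $\ulcorner N\urcorner$. Indeed, a test yields a context, and a context $\mathcal K$ yields the test $\mathcal K[z\langle x_1,\dots,x_n\rangle]$.

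## 4 Fully Abstract Semantics

### 4.1 Models and Theories

A model in the sense of [15] is a cartesian category with strong monads indexed by signatures, Kleisli exponentials and coproducts, and interpretations of operations. It also has morphisms $\mathbf{handle}$ that turn each handler into an Eilenberg–Moore algebra interpreting every operation by its clause.

About general models, we use only Kura's soundness theorem and substitution lemma: the relation $[\![M]\!]=[\![N]\!]$ is a theory. A theory is *fully abstract* if it coincides with $\simeq$ on computations. A model is fully abstract if its theory is.

For $\Gamma,t:U(A!\Sigma)\vdash F:C$, write $F\{M\}$ for $F[(\lambda\_.M)/t]$.

**Definition 4.1.** Let $\approx$ be a theory.

- It is *consistent* if the programs $\mathsf{return}\ \mathsf{true}$ and $\mathsf{return}\ \mathsf{false}$ are not related.
- It is *inductive* if it is closed under the following rule, for all such $F$ and all $\Gamma\vdash H:\Sigma\Rightarrow C$. The premises have fresh variables $x:A_{\mathsf{op}}$ and $c:B_{\mathsf{op}}\to A!\Sigma$.
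$$\frac{F\{\mathsf{let}\ y=\mathsf{op}(x)\ \mathsf{in}\ c\,y\}\approx M_{\mathsf{op}}[(\lambda y.F\{c\,y\})/k]\quad\text{for all }\mathsf{op}\in\Sigma}{F\approx\mathsf{handle}\ t\langle\rangle\ \mathsf{with}\ H\ \mathsf{to}\ x.\,F\{\mathsf{return}\,x\}}\tag{Uniq}$$
- It is *standard* if it is closed under the following rule, for $\Gamma,x:\mathsf{Nat}\vdash M,N:C$.
$$\frac{M[\bar n/x]\approx N[\bar n/x]\quad\text{for all }n\in\mathbb N}{M\approx N}\tag{ω}$$
- It is *continuous* if it contains the equation
$$E:\mathsf{Bool}^{\mathsf{Str}}\vdash\mathsf{jump}(E)\approx\mathsf{return}\ \mathsf{false}.\tag{Cont}$$

**Theorem 4.2 (full abstraction).** A theory is fully abstract if and only if it is consistent, inductive, standard and continuous. In particular, these four conditions characterize the fully abstract models of $\lambda^+_{\mathrm{eff}}$.

**Corollary 4.3 (completeness).** We have $M\simeq N$ iff $M=N$ is derivable from the basic equations, (Uniq), (ω) and (Cont).

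The proofs are in Section 4.4. First we record the main source of examples.

**Proposition 4.4.** Every inductive category carries a model with monads $T_S$, called its *free monad model*. The theory of this model is inductive. It is consistent if $\mathsf{true}\ne\mathsf{false}$, and standard if the numerals $1\to\mathsf{Nat}$ are jointly epic.

*Proof.* The Kleisli extension of $g$ is $\mathsf{fold}(g,\mathsf{op})$. An operation denotes $a\mapsto\mathsf{op}(a,\mathsf{ret})$, and $\mathbf{handle}(h,-)=\mathsf{fold}(\mathrm{id},h)$. Each monad law and each law for $\mathbf{handle}$ either follows from the defining equations of a fold, or equates two homomorphisms that agree on generators. For the same reason, a handle-with expression denotes $\mathsf{fold}([\![N]\!],[\![H]\!])([\![M]\!])$.

The premises of (Uniq) say that $[\![F]\!]$ commutes with the operations, so the conclusion follows from uniqueness of folds. Since $T_\emptyset\cong\mathrm{Id}$, the claim about consistency is immediate. Rule (ω) holds because $\Gamma\times(-)$ is a left adjoint and preserves jointly epic families. ∎

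### 4.2 The Category of Pure Computations

For a theory $\approx$, let $\mathbb P$ be the following category. Its objects are value types. Its morphisms $A\to B$ are pure computations $x:A\vdash P:B!\emptyset$ modulo $\approx$, and composition is given by let.

**Lemma 4.5.** If $\approx$ is inductive, then $\mathbb P$ is an inductive category. Products, coproducts and exponentials are given by the types $\prod A_i$, $A+B$ and $B^A$. Moreover,
$$T_\Sigma A=U(A!\Sigma),\qquad (A\to C)\cong(UC)^A.$$

*Proof.* For $\Sigma=\emptyset$, rule (Uniq) has no premises. It shows that $F$ is determined by $F\{\mathsf{return}\,x\}$. Substituting $\lambda\_.P$ for $t$ turns $t\langle\rangle$ into $P$, so we obtain the following principle.

> (★) Suppose a pure computation $P$ occurs in an equation with none of its free variables captured. The equation holds if it holds with $P$ replaced by $\mathsf{return}\,x$, for a fresh $x$.

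The tuple of $P_1,\dots,P_n$ runs them in order and returns the tuple of their results. By (★), the product laws reduce to β and η for tuples of values. The coproduct laws are β and η for sums.

The currying of $P$ is $\mathsf{return}\,\lambda x.P$, and the uncurrying of $Q$ is $\mathsf{let}\ f=Q\ \mathsf{in}\ f\,x$. One composite is the identity by β, and the other by (★) and η. The same reasoning shows that
$$f\mapsto\lambda x.\,\mathsf{return}\,\lambda\_.f\,x,\qquad g\mapsto\lambda x.\,\mathsf{handle}\ g\,x\ \mathsf{with}\ \emptyset\ \mathsf{to}\ t.\,t\langle\rangle$$
are mutually inverse maps between $A\to C$ and $(UC)^A$.

Using this isomorphism, give $U(A!\Sigma)$ the constructors
$$\mathsf{ret}\,x=\lambda\_.\,\mathsf{return}\,x,\qquad \mathsf{op}(x,c)=\lambda\_.\,\mathsf{let}\ y=\mathsf{op}(x)\ \mathsf{in}\ c\,y.$$
An algebra on $Y$ consists of a term $x:A\vdash N:Y!\emptyset$ and a handler $H:\Sigma\Rightarrow Y!\emptyset$. Postcomposition with a morphism $F:U(A!\Sigma)\to Y$ sends $c$ to $\lambda y.F\{c\,y\}$. So $F$ is a homomorphism iff $F\{\mathsf{return}\,x\}\approx N$ and the premises of (Uniq) hold.

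By the three handler equations, $\mathsf{handle}\ t\langle\rangle\ \mathsf{with}\ H\ \mathsf{to}\ x.N$ is a homomorphism. By (Uniq), it is the only one. ∎

### 4.3 Finite Approximations

In this subsection $\approx$ is inductive, standard and continuous, and we work inside $\mathbb P$. Thus the numerals are jointly epic, also with parameters, and $\mathsf{jump}$ is constantly false. We do not assume that morphisms are determined by their values on points.

**Definition 4.6.** Let $X$ be an object.

- $X$ is *separated* if, for all $f,g:\Gamma\times\mathsf{Str}\to X$, the equations $f(\gamma,\underline n)=g(\gamma,\underline n)$ for all $n\in\mathbb N$ imply $f(\gamma,\infty)=g(\gamma,\infty)$.
- An *approximation* on $X$ is a morphism $p:\mathsf{Str}\times X\to X$ such that $p(\infty,x)=x$ and, for each $n\in\mathbb N$, the map $p_n=p(\underline n,-)$ factors through a finite object.
- $X$ is *tame* if it has a point, is separated, and has an approximation.

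Subobjects of separated objects are separated. If $Y$ is separated, then so is $Y^X$ for every $X$, since $X$ can be moved into $\Gamma$.

**Lemma 4.7.** The objects $1$ and $\mathsf{Bool}$ are tame. Tame objects are closed under retracts, products, exponentials and binary coproducts.

*Proof.* On $1$ and $\mathsf{Bool}$, take $p(\alpha,x)=x$. The object $1$ is trivially separated.

To show that $\mathsf{Bool}$ is separated, let $f$ and $g$ agree at every $\underline n$, and put
$$E=\lambda\alpha.\,f(\gamma,\alpha)\ \mathsf{xor}\ g(\gamma,\alpha).$$
Every $E(\underline n)$ is false, so $\delta E$ is true at every numeral. By (ω), $\delta E=\infty$. Hence $E(\infty)=\mathsf{jump}(E)$, which is false by (Cont). Therefore $f(\gamma,\infty)=g(\gamma,\infty)$.

If $s:Y\to X$ and $r:X\to Y$ satisfy $rs=\mathrm{id}$, then $r(p(\alpha,s\,y))$ is an approximation on $Y$. Products are treated componentwise. On $Y^X$, put
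$$p(\alpha,f)=\lambda x.\,p^Y(\alpha,f(p^X(\alpha,x))).$$
If $p^X_n$ and $p^Y_n$ factor through $\mathbf k$ and $\mathbf l$, then $p_n$ factors through $\mathbf l^{\mathbf k}$. In all three cases, the existence of a point and separatedness are inherited.

Finally, points of $X$ and $Y$ exhibit $X+Y$ as a retract of $\mathsf{Bool}\times X\times Y$. ∎

The main case is that of trees. Since $\mathbb P$ need not have equalizers, we cannot use induction on predicates, and we argue by uniqueness of folds.

**Lemma 4.8.** If $L$ and $B$ are tame, then so is $W=T_{\{\mathsf{node}:L\twoheadrightarrow B\}}1$.

*Proof.* Write $\mathsf{nil}$ for the point $\mathsf{ret}\langle\rangle$.

*Approximation.* Let $\alpha'=\lambda i.\alpha(i+1)$. Define $p$ by a fold into $W^{\mathsf{Str}}$:
$$\begin{aligned}
p(\alpha,\mathsf{nil})&=\mathsf{nil},\\
p(\alpha,\mathsf{node}(l,k))&=\mathsf{if}\ \alpha(0)\ \mathsf{then}\ \mathsf{node}\big(p^L(\alpha',l),\ \lambda y.\,p(\alpha',k(p^B(\alpha',y)))\big)\ \mathsf{else}\ \mathsf{nil}.
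\end{aligned}$$
Since $\infty'=\infty$, the map $p(\infty,-)$ is an endomorphism of the initial algebra. Hence it is the identity.

The map $p_0$ is constant. We have $(\underline{n+1})'=\underline n$ by (ω). So, under $W\cong1+L\times W^B$, the map $p_{n+1}$ fixes $\mathsf{nil}$ and sends $(l,k)$ to $(p^L_nl,\ p_n\circ k\circ p^B_n)$. If $p_n^L$, $p_n^B$ and $p_n$ factor through $\mathbf l$, $\mathbf b$ and $\mathbf w$, then $p_{n+1}$ factors through the finite object $1+\mathbf l\times\mathbf w^{\mathbf b}$. By induction on $n\in\mathbb N$, $p$ is an approximation.

*Separation.* The object $D=(1+L)^{\mathsf{Nat}\times B^{\mathsf{Nat}}}$ is separated. It suffices to construct a monomorphism $W\to D$.

Define $\mathsf{hd}:W\to1+L$ and $\mathsf{tl}:W\times B\to W$ by
$$\mathsf{hd}\,\mathsf{nil}=\iota_1\langle\rangle,\quad \mathsf{hd}(\mathsf{node}(l,k))=\iota_2l,\quad \mathsf{tl}(\mathsf{nil},y)=\mathsf{nil},\quad \mathsf{tl}(\mathsf{node}(l,k),y)=k\,y.$$
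Define $\mathsf{lab}:W\to D$, which reads the label at the end of a path, by recursion on $n$:
$$\mathsf{lab}(t)(0,b)=\mathsf{hd}\,t,\qquad \mathsf{lab}(t)(n+1,b)=\mathsf{lab}(\mathsf{tl}(t,b(0)))(n,b').$$
Fix a point $y_0$ of $B$, and let $y{::}b$ be $b$ with $y$ prefixed. On $D$, put
$$\mathsf{hd}\,d=d(0,\lambda i.y_0),\qquad \mathsf{tl}(d,y)=\lambda(n,b).\,d(n+1,y{::}b).$$
Then $\mathsf{lab}$ commutes with $\mathsf{hd}$ and $\mathsf{tl}$.

For $Z=W$ and $Z=D$, define $\triangleright:W\times Z\to W$ by a fold on the first argument. It prunes the second argument to the shape of the first.
$$\mathsf{nil}\triangleright z=\mathsf{nil},\qquad
\mathsf{node}(l,k)\triangleright z=\begin{cases}\mathsf{nil}&\text{if }\mathsf{hd}\,z=\iota_1\langle\rangle,\\ \mathsf{node}(m,\ \lambda y.\,k\,y\triangleright\mathsf{tl}(z,y))&\text{if }\mathsf{hd}\,z=\iota_2m.\end{cases}$$
For $s,t,u:W$, we claim
$$\text{(a)}\ \ t\triangleright t=t,\qquad \text{(b)}\ \ t\triangleright\mathsf{lab}(s)=t\triangleright s,\qquad \text{(c)}\ \ s\triangleright(t\triangleright u)=t\triangleright(s\triangleright u).$$

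For (a), the map $t\mapsto t\triangleright t$ is an endomorphism of the initial algebra.

For (b), regard both sides as functions of $t$ with values in $W^W$. They satisfy the same fold equations, because $\mathsf{lab}$ commutes with $\mathsf{hd}$ and $\mathsf{tl}$.

For (c), write either side as $K(t)(s,u)$. Case analysis shows that its value is $\mathsf{nil}$ if one of $t,s,u$ is $\mathsf{nil}$, and that
$$K(\mathsf{node}(l,k))\big(\mathsf{node}(l_1,k_1),\mathsf{node}(l_2,k_2)\big)=\mathsf{node}\big(l_2,\ \lambda y.\,K(k\,y)(k_1y,k_2y)\big).$$
These equations specify a fold $W\to W^{W\times W}$, so the two sides agree.

Now suppose $\mathsf{lab}(s)=\mathsf{lab}(t)$. By (a) and (b), $s\triangleright t=s$ and $t\triangleright s=t$. Hence
$$s=s\triangleright t=s\triangleright(t\triangleright t)=t\triangleright(s\triangleright t)=t\triangleright s=t.$$
So $\mathsf{lab}$ is a monomorphism. ∎

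**Proposition 4.9.** Every value type is tame.

*Proof.* We use induction on types. By Lemmas 4.5 and 4.7, it remains to show that $T_\Sigma A$ is tame when $A$ and all $A_{\mathsf{op}}$, $B_{\mathsf{op}}$ are.

Put $L=A+\sum A_{\mathsf{op}}$, with injections $\iota$ and $\iota_{\mathsf{op}}$, and put $B=\prod B_{\mathsf{op}}$. Choose a point $a_0$ of $A$. Using points of the factors, choose sections $\sigma_{\mathsf{op}}$ of the projections $\pi_{\mathsf{op}}:B\to B_{\mathsf{op}}$. With $W$ as in Lemma 4.8, define folds $s:T_\Sigma A\to W$ and $r:W\to T_\Sigma A$ by
$$s(\mathsf{ret}\,a)=\mathsf{node}(\iota a,\lambda y.\mathsf{nil}),\qquad s(\mathsf{op}(x,k))=\mathsf{node}(\iota_{\mathsf{op}}x,\ s\circ k\circ\pi_{\mathsf{op}}),$$
$$r(\mathsf{nil})=\mathsf{ret}\,a_0,\qquad r(\mathsf{node}(\iota a,k))=\mathsf{ret}\,a,\qquad r(\mathsf{node}(\iota_{\mathsf{op}}x,k))=\mathsf{op}(x,\ r\circ k\circ\sigma_{\mathsf{op}}).$$
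Then $rs$ is an endomorphism of the initial algebra, so $T_\Sigma A$ is a retract of $W$. ∎

### 4.4 Completeness

*Proof of Theorem 4.2.* Suppose $\approx$ satisfies the four conditions.

Let $M\approx N$, and let $\mathcal K$ be a program context. By Lemma 3.1, $\mathcal K[M]$ and $\mathcal K[N]$ return Booleans $b$ and $b'$. Then $\mathsf{return}\,b\approx\mathsf{return}\,b'$, so $b=b'$ by consistency. Hence $M\simeq N$.

Conversely, let $M\simeq N$. Regard $u=\ulcorner M\urcorner$ and $v=\ulcorner N\urcorner$ as points of their type $X$ in $\mathbb P$. By Proposition 4.9, $X$ has an approximation $p$. Fix $n$, and factor $p_n=e\circ r$ with $r:X\to\mathbf k$.

The morphism $r$ is a pure term. So $r(u)$ and $r(v)$ evaluate to injections into $\mathbf k$. These injections coincide, for otherwise $r$ followed by a case analysis would be a test that distinguishes $u$ from $v$. Thus
$$p(\underline n,u)=p(\underline n,v)\qquad\text{for all }n.$$
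Since $X$ is separated, $u=p(\infty,u)=p(\infty,v)=v$. That is, $\mathsf{return}\ulcorner M\urcorner\approx\mathsf{return}\ulcorner N\urcorner$. Placing both sides in $\mathsf{handle}\ [\,]\ \mathsf{with}\ \emptyset\ \mathsf{to}\ z.\,z\langle x_1,\dots,x_n\rangle$ gives $M\approx N$.

For necessity, Example 5.3 below exhibits a model for which the four conditions are verified directly. By what we have just shown, its theory agrees with $\simeq$ on computations. The four conditions mention only equations between computations. Hence every fully abstract theory satisfies them. ∎

*Proof of Corollary 4.3.* The derivable equations form an inductive, standard and continuous theory. It is contained in the theory of Example 5.3, so it is consistent. ∎

**Remark 4.10.** Kura asked whether free monads are the only valid models of handlers, and showed that his equations admit others. Under full abstraction, freeness returns. By Theorem 4.2 and Lemma 4.5, the definable pure maps of any fully abstract model form an inductive category in which the computation types are the free monads.

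## 5 Examples of Models

### 5.1 Free Monads

Call an inductive category *set-like* if morphisms are determined by their values on points, every point of $\mathsf{Nat}$ is a numeral, and $\mathsf{true}\neq\mathsf{false}$. Since $\mathsf{Bool}$ is a retract of $\mathsf{Nat}$, it then has exactly two points.

By Proposition 4.4, the free monad model on a set-like category is consistent, inductive and standard. The points form an extensional type structure over $\mathbb N$, so Lemma 2.2 applies to them. Hence the model is continuous iff no morphism $\mathsf{Str}\to\mathsf{Bool}$ decides $\alpha=\infty$ on points. This verification does not use Theorem 4.2. Combining it with that theorem gives a dichotomy.

**Proposition 5.1.** In a set-like category, exactly one of the following holds: the free monad model is fully abstract, or some morphism decides $\alpha=\infty$. ∎

The criterion also covers categories without enough points. The *weak limited principle of omniscience* (WLPO) is the sentence
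$$\forall\alpha:\mathsf{Str}.\ \ \alpha=\infty\ \vee\ \neg(\alpha=\infty).$$

**Theorem 5.2.** The free monad model on a non-degenerate Grothendieck topos is fully abstract iff $\neg\mathrm{WLPO}$ holds in its internal logic.

*Proof.* A topos with a natural numbers object has W-types [20], so it is inductive. In a Grothendieck topos, $\mathsf{Nat}$ is the coproduct of its numerals. By Proposition 4.4 and Theorem 4.2, full abstraction is equivalent to (Cont).

By Lemma 2.2, read internally, (Cont) says that there is no function deciding $\alpha=\infty$. By unique choice, the existence of such a function is equivalent to WLPO. ∎

**Example 5.3.** A *convergence set* is a set with a relation $x_n\to x$ between sequences and elements, subject to two axioms. A constant sequence converges to its value, and changing finitely many terms does not affect convergence. Let $\mathbf{Conv}$ be the category of convergence sets and *continuous* functions, that is, functions preserving convergence.

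Products are componentwise. A sequence converges in a coproduct if it eventually agrees with a convergent sequence in one summand. The exponential $Y^X$ is the set of continuous functions, where $f_n\to f$ iff $x_n\to x$ always implies $f_nx_n\to f\,x$. Evaluation is continuous by definition, and currying is well defined because constant sequences converge.

The functors of Definition 2.1 preserve injective maps. Iterate such a functor transfinitely from the empty set. At limit stages, take the union of the sets and of the convergence relations, closed under finite changes. This is the colimit. Each stage is carried by a subset of the set of well-founded trees $T_SX$ computed in $\mathbf{Set}$, and the connecting maps are inclusions. Both the subsets and the relations increase, so the chain becomes stationary. Its final value is an initial algebra [1].

Here $\mathsf{Nat}$ is $\mathbb N$ with only the eventually constant sequences converging, and likewise for $\mathsf{Bool}$. So $\mathbf{Conv}$ is set-like. Since $\underline n\to\infty$ in $\mathsf{Str}$, no morphism decides $\alpha=\infty$. The free monad model on $\mathbf{Conv}$ therefore satisfies all four conditions, and is fully abstract. ∎

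### 5.2 CPS Semantics for Effect Handlers

The target language is System F with products and sums. We use the transformation $(-)^*$ of [15], which adapts [12, 14]. On computation types it is
$$(A!\Sigma)^*=\forall\beta.\,(A^*\to\beta)\to\mathcal H_{\Sigma^*}[\beta]\to\beta,\qquad \mathcal H_S[\beta]=\prod_{\mathsf{op}\in S}\big(A_{\mathsf{op}}\times(B_{\mathsf{op}}\to\beta)\to\beta\big).$$
On terms it is given by
$$\begin{aligned}
(\mathsf{return}\,V)^*&=\Lambda\beta.\lambda k.\lambda h.\ k\,V^*,\\
(\mathsf{let}\ x=M\ \mathsf{in}\ N)^*&=\Lambda\beta.\lambda k.\lambda h.\ M^*\,\beta\,(\lambda x.N^*\,\beta\,k\,h)\,h,\\
\mathsf{op}(V)^*&=\Lambda\beta.\lambda k.\lambda h.\ \pi_{\mathsf{op}}h\,\langle V^*,k\rangle,\\
(\mathsf{handle}\ M\ \mathsf{with}\ H\ \mathsf{to}\ x.N)^*&=M^*\,C^*\,(\lambda x.N^*)\,\langle\lambda\langle x,k\rangle.M^*_{\mathsf{op}}\rangle_{\mathsf{op}},
\end{aligned}$$
where $N:C$ in the last line. All other constructs, including sums, are translated homomorphically.

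Write $\cong$ for contextual equivalence in System F. Its contexts are arbitrary System F contexts, and the observation is the normal form of a closed term of type $\mathsf{Bool}$.

For a closed type $\sigma$, let $|\sigma|$ be its set of closed terms modulo $\cong$. Let $\mathbb F$ be the category of closed types with hom-sets $|\sigma\to\tau|$. The following lemma uses standard parametricity arguments [21, 22, 24].

**Lemma 5.4.** The category $\mathbb F$ is inductive and set-like, with
$$T_SX=\forall\beta.\,(X\to\beta)\to\mathcal H_S[\beta]\to\beta.$$
Its free monad model interprets each term $M$ as $M^*$.

*Proof.* Consider Reynolds' logical relation on the sets $|\sigma|$, where type variables range over all relations $R\subseteq|\sigma|\times|\sigma'|$. It is well defined because the term formers respect $\cong$. Since $\cong$ contains β-equality, the usual induction on typing shows that every closed term is related to itself.

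At $\mathsf{Bool}$ the relation is equality. If $a$ and $b$ are related at a closed type $\sigma$, then $c\,a$ and $c\,b$ are related for every closed $c:\sigma\to\mathsf{Bool}$. So $a\cong b$. The logical relation is therefore equality at every closed type.

It follows that functions are determined by their values on closed arguments. Polymorphic terms are likewise determined by their closed instances: if $t$ and $t'$ have equal instances, then $t$ is related to $t'$ because it is related to itself. By normalization, closed terms of product and sum types equal tuples and injections. Hence $\mathbb F$ is cartesian closed with binary coproducts, and its morphisms are determined by points.

Let $D$ be the displayed type. Define
$$\mathsf{ret}\,x=\Lambda\beta.\lambda g.\lambda h.\,g\,x,\qquad \mathsf{op}(a,c)=\Lambda\beta.\lambda g.\lambda h.\,\pi_{\mathsf{op}}h\,\langle a,\lambda y.\,c\,y\,\beta\,g\,h\rangle.$$
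For an algebra $(Y,g,h)$, the map $\mathsf{fold}(g,h)=\lambda t.\,t\,Y\,g\,h$ is a homomorphism by β.

Let $f:(Y,g,h)\to(Y',g',h')$ be any homomorphism. Its graph relates $g$ to $g'$. It also relates $h$ to $h'$, since related continuations $c,c'$ satisfy $c'=f\circ c$. As each $t\in|D|$ is related to itself,
$$f\circ\mathsf{fold}(g,h)=\mathsf{fold}(g',h').\tag{1}$$
Put $j=\mathsf{fold}(\mathsf{ret},\mathsf{op})$. Applying (1) to the homomorphism $\mathsf{fold}(g,h):D\to Y$ gives $(j\,t)\,Y\,g\,h=t\,Y\,g\,h$ for all $Y,g,h$. So $j=\mathrm{id}$. By (1) again, every homomorphism out of $D$ is a fold. Thus $D$ is initial.

For $D=\mathsf{Nat}$, the relation consisting of the pairs $(\bar n,\bar n)$ is closed under the constructors. It therefore relates $j\,t$ to itself, so $t=j\,t$ is a numeral. Hence $\mathbb F$ is set-like.

Finally, the CPS clauses for return, operations and handle-with are $\mathsf{ret}$, $\mathsf{op}(-,\mathsf{ret})$ and $\mathsf{fold}$. The clause for let, as a function of $M^*$, is a homomorphism extending $\lambda x.N^*$, again by β. So it is the Kleisli extension. The last claim follows by induction on terms. ∎

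For a Turing machine $e$, let $\alpha_e(i)$ be true iff $e$ has not halted within $i$ steps. A closed term $\alpha_e:\mathsf{Str}$ can be computed from $e$. In any set-like category it denotes $\infty$ iff $e$ never halts.

**Lemma 5.5.** No morphism of $\mathbb F$ decides $\alpha=\infty$.

*Proof.* Otherwise we could decide the halting problem by applying such a morphism to $\alpha_e$ and normalizing. ∎

**Theorem 5.6 (full abstraction of CPS).** For all computations $\Gamma\vdash M,N:C$,
$$M\simeq N\quad\text{if and only if}\quad M^*\cong N^*.$$

*Proof.* The free variables of $M^*$ and $N^*$ have closed types. So $M^*\cong N^*$ iff their λ-closures are equivalent, that is, iff they are the same morphism of $\mathbb F$. Apply Lemmas 5.4 and 5.5 and Proposition 5.1. ∎

**Remark 5.7.** The target has strictly more tests than the source. Let $d(n)$ be the negation of the result of the $n$-th source test on $\mathsf{Nat}$ at the argument $\bar n$. The proof of Lemma 3.1 can be carried out in second-order arithmetic, so $d$ is provably total there. By Girard's representation theorem [10], System F defines $d$. No source test does.

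### 5.3 Free Monads on Sets

By Proposition 5.1, the free monad model on $\mathbf{Set}$ is not fully abstract. The next theorem measures the discrepancy.

**Theorem 5.8.** Contextual equivalence is $\Pi^0_1$-complete. Equality in the free monad model on $\mathbf{Set}$ is $\Pi^1_2$-complete.

*Proof.* Tests can be enumerated and programs terminate, so $\simeq$ is $\Pi^0_1$. By Example 5.3, $\mathsf{return}\,\alpha_e\simeq\mathsf{return}\,\infty$ iff $e$ never halts. This proves the first claim.

The upper bound for $\mathbf{Set}$ is proved in Appendix B. For the lower bound, let $Q\subseteq\mathbb N$ be $\Sigma^1_2$. By Kleene's normal form, there are trees $\mathcal T_{e,f}\subseteq\mathbb N^{<\omega}$, uniformly primitive recursive in $e\in\mathbb N$ and $f\in2^{\mathbb N}$, such that
$$e\in Q\iff\mathcal T_{e,f}\text{ is well-founded for some }f.$$

The type $O=U(\mathsf{unit}!\{\mathsf{read}:\mathsf{unit}\twoheadrightarrow\mathsf{Nat}\})$ denotes the set of all well-founded countably branching trees. A tree $\mathcal T\subseteq\mathbb N^{<\omega}$ is well-founded iff, for some $t\in[\![O]\!]$, every $s\in\mathcal T$ is the address of a $\mathsf{read}$ node of $t$.

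The maps $\mathsf{hd}$ and $\mathsf{tl}$ are definable by folds. So we can define a stream $\alpha_{e,f,t}$ whose value at the code of $s$ says: if $s\in\mathcal T_{e,f}$, then $s$ is the address of a $\mathsf{read}$ node of $t$. Consider
$$E:\mathsf{Bool}^{\mathsf{Str}},\ f:\mathsf{Str},\ t:O\ \vdash\ M_e=\mathsf{jump}(E)\wedge\mathsf{all}_E(\alpha_{e,f,t}).$$
In $\mathbf{Set}$ some $E$ makes $\mathsf{jump}(E)$ true. By Lemma 2.2, $[\![M_e]\!]$ takes the value true iff $\alpha_{e,f,t}=\infty$ for some $f$ and $t$. This holds iff $e\in Q$. Hence $[\![M_e]\!]=[\![\mathsf{return}\ \mathsf{false}]\!]$ iff $e\notin Q$. ∎

No recursively enumerable system can therefore axiomatize $\simeq$, so (ω) cannot be dropped from Corollary 4.3. The model on $\mathbf{Set}$ shows that (Cont) cannot be dropped either. For that model, even adding (ω) to an effective system cannot give completeness, since derivability would still be $\Pi^1_1$.

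## 6 Incorporating Effect Theories

We now consider handlers whose operations satisfy equational axioms. Truncating a tree need not respect the axioms, so Lemma 4.8 is unavailable. We instead work in $\mathbf{Conv}$ and reduce full abstraction at all types to a first-order property.

### 6.1 The Calculus and Its Model

We use the calculus of [15, Section 6], with binary sums and without base types. Computation types are $A!\mathcal T$, where $\mathcal T=(\Sigma,\mathcal E)$ ranges over a fixed class of effect theories that contains the empty theory $\emptyset$.

Operations have ground types, which here denote finite nonempty sets. Thus $\mathcal T$ presents a variety of algebras with finitely many finitary operations: one operation of arity $B_{\mathsf{op}}$ for each element of each $A_{\mathsf{op}}$. The axioms $\mathcal E$ are its identities.

A handler can be applied to a computation of type $A!\mathcal T$ only if it *respects* $\mathcal E$. This means that each axiom becomes a provable equation when operations are replaced by their clauses and results are passed to a fresh continuation variable. Contextual equivalence is defined by tests, as in Section 3.3. Evaluation ignores the axioms, so Lemma 3.1 still holds.

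For a convergence set $X$, let $T_{\mathcal T}X$ be the free $\mathcal T$-algebra on its underlying set. Declare $t_n\to t$ if there are a single algebraic term $\tau$ and convergent sequences $\vec x_n\to\vec x$ such that
$$t=\tau(\vec x),\qquad t_n=\tau(\vec x_n)\ \text{ for all large }n.$$
The unit and the operations are continuous.

Suppose $g_n\to g$ are maps $X\to Y$ and $h_n\to h$ are $\mathcal T$-algebra structures on $Y$. Induction on $\tau$ gives $\tau^{h_n}(g_n\vec x_n)\to\tau^h(g\vec x)$. So homomorphic extension is jointly continuous in all its arguments. It provides both Kleisli extension and $\mathbf{handle}$, and their laws hold by freeness of the underlying algebras. We obtain a model in the sense of [15], which we call the *convergence model*.

As in [18], the logic used to prove that handlers respect axioms is a parameter. We allow any logic that is sound for this model and contains the rules of [15] together with (Uniq) for the empty theory. The least such set of rules is sound, since $T_\emptyset=\mathrm{Id}$.

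### 6.2 Full Abstraction

**Theorem 6.1.** The convergence model is fully abstract iff it is fully abstract for closed computations of the types $\mathbf k!\mathcal T$.

*Proof.* Only the "if" direction needs proof. Equal denotations imply contextual equivalence, by soundness and termination.

Call a morphism *definable* if it is the denotation of a pure term. We show by induction on value types that each $X=[\![A]\!]$ has two properties.

(a) A sequence has at most one limit.

(b) There are definable maps $r_n:X\to\mathbf k_n$ and $e_n:\mathbf k_n\to X$ such that, with $p_n=e_nr_n$, the relation $x_n\to x$ implies $p_nx_n\to x$.

Products and sums are treated componentwise. For $Y^X$, property (a) follows by evaluating at constant sequences. Property (b) holds with $p_nf=p^Y_n\circ f\circ p^X_n$, which factors definably through a finite function space. The isomorphism $(A\to C)\cong(UC)^A$ is definable as in Lemma 4.5. It remains to pass from $X$ to $TX$, where $T=T_{\mathcal T}$.

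*Property (a).* Suppose $t_n\to t$ and $t_n\to t'$. After merging the lists of arguments, we have $\vec x_n\to\vec x$, $t=\tau(\vec x)$, $t'=\tau'(\vec x)$, and $\tau(\vec x_n)=\tau'(\vec x_n)$ for large $n$.

By (a) and (b) for $X$, any two distinct elements of $X$ are separated by some $r_m$. So there is a continuous $q:X\to\mathbf k$ that is injective on the entries of $\vec x$. For large $n$ we have $q\vec x_n=q\vec x$. Hence $\tau(q\vec x)=\tau'(q\vec x)$ in $T\mathbf k$. Choose a function $s:\mathbf k\to X$ with $sq\vec x=\vec x$. Applying $Ts$ gives $t=t'$.

*Property (b).* Let $F_n\subseteq T\mathbf k_n$ be the finite set of values of terms with at most $n$ operation symbols. Every element of $T\mathbf k_n$ is denoted by a closed computation. By hypothesis, distinct elements are therefore separated by a definable map to $\mathsf{Bool}$.

Tupling finitely many such maps gives a definable $\rho_n:T\mathbf k_n\to\mathbf m_n$ that is injective on $F_n$. By case analysis, there is a definable $\varepsilon_n:\mathbf m_n\to T\mathbf k_n$ such that $\varepsilon_n\rho_n$ fixes $F_n$ pointwise. If $r$ is definable, then so is $Tr$, by the term
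$$\lambda\_.\ \mathsf{let}\ x=t\langle\rangle\ \mathsf{in}\ \mathsf{handle}\ r(x)\ \mathsf{with}\ \emptyset\ \mathsf{to}\ y.\,\mathsf{return}\,y.$$
Take $\rho_n\circ Tr_n$ and $Te_n\circ\varepsilon_n$ as the two maps for $TX$. For large $n$, their composite sends $\tau(\vec x_n)$ to $\tau(p_n\vec x_n)$, which converges to $\tau(\vec x)$. This completes the induction.

Now let $M\simeq N$, and let $u,v$ be the denotations of their closures. Each $r_n$ is definable and has finite codomain, so $r_nu=r_nv$. By (b), the sequence $p_nu=p_nv$ converges to both $u$ and $v$. By (a), $u=v$. ∎

An algebra is *residually finite* if any two distinct elements are separated by a homomorphism onto a finite algebra.

**Corollary 6.2.** If every finitely generated free algebra of every effect theory in the class is residually finite, then the convergence model is fully abstract.

*Proof.* Separate two distinct elements of $T_{\mathcal T}\mathbf k$ by a homomorphism onto an algebra with carrier $\mathbf m$. Define a handler with answer type $\mathbf m!\emptyset$ as follows. Each clause calls its continuation on every element of $B_{\mathsf{op}}$ and looks up the result in the operation table.

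This handler provably respects $\mathcal E$. The cartesian closed structure and the coproducts in Lemma 4.5 use only (Uniq) for the empty theory. So the context of each required equation, which consists of ground variables and a pure continuation between finite types, is provably isomorphic to a finite type. It suffices to check closed instances. There both sides evaluate to the same value, since the finite algebra satisfies $\mathcal E$.

With a return clause giving the images of the generators, the handler defines the separating homomorphism. Apply Theorem 6.1. ∎

For finite state and for nondeterminism (semilattices), the finitely generated free algebras are finite. For theories without axioms and for associative choice, one can identify all terms above a given size. For fair probabilistic choice, the free algebra of dyadic distributions embeds in $\mathbb Z[1/2]^k$, and one can reduce modulo odd integers. Corollary 6.2 covers all these theories.

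**Remark 6.3.** Some hypothesis on the theories is needed. Take a finitely presented monoid with undecidable word problem, and regard its generators as operations $\mathsf{unit}\twoheadrightarrow\mathsf{unit}$. Then $T_{\mathcal T}\mathbf 1$ is this monoid, and its equality is recursively enumerable. If the logic is recursively enumerable, so is contextual inequivalence. Full abstraction would then decide the word problem.

## 7 Related Work

*Semantics of effect handlers.* Free model semantics is due to Plotkin and Pretnar [23]. The calculi, the general notion of model and the version of CPS used here are Kura's [15]. Rule (Uniq) is the usual uniqueness of folds, an equational relative of the induction principle for computations in [3].

Biernacki, Lenglet and Polesiuk [4] give a normal-form bisimilarity that is complete for an untyped handler calculus. Its contexts are not constrained by effect types, so it characterizes a different equivalence. Sound methods for typed calculi include logical relations [5] and operational game semantics [13]. We know of no earlier characterization of the fully abstract models of handlers, and no earlier full abstraction theorem for their CPS transformation or for handlers with equational axioms.

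*Total functionals and inductive types.* The closest earlier result is Loader's theorem [16] that the model of partial equivalence relations over Kleene application is fully abstract for strictly positive inductive types. Free monads are such types, so the mere existence of a fully abstract model for $\lambda^+_{\mathrm{eff}}$ should be credited to that work. Theorem 4.2 gives a necessary and sufficient condition on an arbitrary model, without assuming realizers, a topology or enough points.

For System T, the Kleene–Kreisel functionals are fully abstract, and the set-theoretic model is not, by an example of Kreisel presented by Escardó [8]. Our equation (Cont) is a variant of that example. What is new is that, for consistent, inductive and standard theories, this example is the only obstruction.

Finite approximations of the identity come from the Kleene–Kreisel density theorem (see [17]) and from Milner's work [19]. Convergence sets are a weak form of the limit spaces used in [17]. Friedman [9] showed that set-theoretic equality of System T terms is $\Pi^1_1$-complete, and Appendix B uses his partial surjections. Countably branching operations account for the additional quantifier in Theorem 5.8.

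*Fully abstract translations.* Ahmed and Blume [2] prove full abstraction of a polymorphic CPS transformation of the simply typed λ-calculus by translating target terms back. Devriese, Patrignani and Piessens [6] use approximate back-translations for an untyped target. Our proof also uses approximation, but it approximates the source program and never translates a target context. From System F it needs only parametricity and effective evaluation.

## 8 Conclusions and Future Work

We have characterized the fully abstract models of simply typed deep effect handlers and axiomatized contextual equivalence. The CPS transformation is fully abstract. Free monads on a set-like category or a Grothendieck topos are fully abstract exactly when one discontinuous functional is excluded. With equational axioms, full abstraction of the convergence model reduces to first order.

These results concern the terminating, monomorphic calculi of [15]. They do not cover general recursion, where functions between finite types can no longer be tabulated, or polymorphism in the source language. It would also be interesting to extend Section 6 to infinite arities, and to find a CPS transformation that respects effect theories.

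## Appendix A. Proof of Termination

We prove Lemma 3.1. Define sets $R_A$ of closed values and $R_C$ of closed computations by induction on types. At product and sum types, take the tuples and injections of members. Put $V\in R_{A\to C}$ if $V\,W\in R_C$ for all $W\in R_A$.

Let $R_{A!\Sigma}$ be the least set that contains

1. $\mathsf{return}\,V$, for $V\in R_A$;
2. $\mathcal L[\mathsf{op}(V)]$, whenever $V\in R_{A_{\mathsf{op}}}$ and the set contains $\mathcal L[\mathsf{return}\,W]$ for all $W\in R_{B_{\mathsf{op}}}$;
3. every computation that reduces in one step to a member.

We show by induction on typing that a term belongs to the set for its type whenever its free variables are replaced by members of theirs. Only let and handle-with need an argument. In both cases, use an inner induction on the derivation of $M\in R_{A!\Sigma}$, where $M$ is the first subterm.

In case 1, the expression reduces to $N[V/x]$. In case 3, the reduction step lifts to the whole expression. In case 2, a let-expression is again of form 2 by the inner hypothesis. For handle-with, the inner hypothesis and clause 3 put the captured continuation in $R_{B_{\mathsf{op}}\to C}$. So the instantiated clause $M_{\mathsf{op}}$ lies in $R_C$, and the expression reduces to it.

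For $\Sigma=\emptyset$, only clauses 1 and 3 apply. Hence every closed pure computation reduces to a return. ∎

## Appendix B. The Upper Bound in Theorem 5.8

Represent trees as nested set-theoretic tuples, so that subtrees have smaller rank. Fix a finite fragment $\mathrm{ZFC}^*$ of ZFC that suffices to construct the free monad model and prove the equations for folds. By taking closures, it is enough to compare closed values $u$ and $v$. We claim
$$[\![u]\!]\ne[\![v]\!]\iff\text{some countable transitive }\mathfrak M\models\mathrm{ZFC}^*\text{ satisfies }[\![u]\!]\ne[\![v]\!].$$
The right-hand side asserts the existence of a real coding a well-founded model with an arithmetical property. It is therefore $\Sigma^1_2$, and the claim gives the upper bound.

The implication from left to right follows from reflection, the Löwenheim–Skolem theorem and the Mostowski collapse.

For the converse, fix $\mathfrak M$ and define a logical relation $\sim_A\ \subseteq[\![A]\!]\times[\![A]\!]^{\mathfrak M}$. At products, sums and function types, use the usual clauses. On trees, take the least relation such that

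- $\mathsf{ret}\,x\sim\mathsf{ret}\,x'$ if $x\sim x'$;
- $\mathsf{op}(a,k)\sim\mathsf{op}(a',k')$ if $a\sim a'$, and $k\,b\sim k'b'$ whenever $b\sim b'$.

We show by induction on types that $\sim$ is a *partial surjection*: each element on the left is related to at most one on the right, and each element on the right is related to some element on the left. Products and sums are immediate.

Consider a function type. Suppose $f\sim f'$ and $f\sim f''$. For any $x'$, choose $x\sim x'$. Then $f\,x$ is related to both $f'x'$ and $f''x'$, so these are equal. Hence $f'=f''$.

For surjectivity, let $f'$ be given. If $x$ is related to some $x'$, which is then unique, choose $f\,x\sim f'x'$. Otherwise choose $f\,x$ arbitrarily, which is possible because all types are nonempty. Then $f\sim f'$.

For trees, apply these two arguments to the continuations. Uniqueness is by induction on the left-hand tree. Surjectivity is by induction on the rank of the right-hand tree, which is a well-founded tree because $\mathfrak M$ is transitive.

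Finally, folds with related return clauses and related handlers send related trees to related results, by induction on the left-hand tree. So induction on typing gives $[\![u]\!]\sim[\![u]\!]^{\mathfrak M}$ for every closed value $u$. If $[\![u]\!]=[\![v]\!]$, uniqueness now gives $[\![u]\!]^{\mathfrak M}=[\![v]\!]^{\mathfrak M}$. This proves the claim. ∎
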